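\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gl}{{\mathfrak l}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gu}{{\mathfrak u}}
\newcommand{\Co}{{\mathbb C}}
\newcommand{\bS}{{\bf S}}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Sl}{{\mathcal S}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ov}{\overline}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tab}{\operatorname{tab}}
\newcommand{\go}{\le_{\rm G}}
\newcommand{\ao}{\le_{\rm A}}
\newcommand{\tb}[1]{\begin{array}{ccccc}#1\end{array}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
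\newtheorem*{conj}{Conjecture}

\begin{document}
\title[Orbital variety closures]{Orbital variety closures in $\mathfrak{sl}_n$\\ need not be unions of orbital varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orbital varieties of $\mathfrak{sl}_n$ are labelled by Young tableaux, and inclusion of their closures gives the geometric order on tableaux. Melnikov described a part of this order, the induced Duflo order. She deduced that each closure contains an orbital variety of every smaller nilpotent orbit, and conjectured that it is a union of orbital varieties. We disprove the conjecture for all $n\ge12$. It fails already in nilpotent order $3$, which is sharp, and it fails for almost all elements of the Weyl group. We also show that transposition does not reverse the geometric order, and that this order neither contains nor is contained in the Kazhdan--Lusztig order.
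\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{}\label{1.1}
Let $\gn$ be the algebra of strictly upper triangular complex $n\times n$ matrices, and let $\Or_\lambda$ be the nilpotent orbit with Jordan blocks $\lambda_1\ge\lambda_2\ge\cdots$. The irreducible components of $\Or_\lambda\cap\gn$ are the \emph{orbital varieties} of $\Or_\lambda$. Spaltenstein \cite{Sp} and Steinberg \cite{St1,St2} showed that they all have dimension $\frac12\dim\Or_\lambda$, and that they are labelled by the standard tableaux $T$ of shape $\lambda$. We denote them by $\V_T$.

The closure of a nilpotent orbit is a union of orbits, and the dominance order says which ones occur. This paper asks how much of that picture holds for $\ov\V_T$.

\subsection{}\label{1.2}
The \emph{geometric order} is defined by $T\go S$ if $\V_S\subset\ov\V_T$. It contains the \emph{induced Duflo order}, which is the image of the weak order on $\bS_n$ under Robinson--Schensted insertion. The main theorem of Melnikov's paper \cite[3.3.3, 3.4.5]{M1} computes the generating relations of the induced Duflo order by a recursion through row and column insertion. From it she obtained the following result \cite[4.1.8]{M1}: for every orbit $\Or\subset\ov\Or_{\sh T}$, the intersection $\ov\V_T\cap\Or$ has at least one component which is an orbital variety. She conjectured that all components are of this kind.

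\begin{conj}[{\cite[1.7]{M1}, \cite[1.2]{M5}}]
In $\mathfrak{sl}_n$ every $\ov\V_T$ is a union of orbital varieties.
\end{conj}

This is known for $n\le6$, for Richardson orbital varieties \cite{M2}, and in nilpotent order $2$, that is, for tableaux with two columns \cite{M4}. In all other Cartan types the statement is false \cite{M5}. The proof there shows that the analogue of \cite[4.1.8]{M1} fails, so it cannot apply to $\mathfrak{sl}_n$.

\subsection{}\label{1.3}
A third order on tableaux comes from inclusions of primitive ideals, or equivalently from the Kazhdan--Lusztig order on cells. Following \cite{M3} we call it the \emph{algebraic order} and write $\ao$. On the basis of computations for $n\le10$, it is conjectured in \cite{M3} that $\ao$ and $\go$ coincide, and that both are given by a combinatorial order, the Vogan-chain order.

The implication $T\ao S\Rightarrow T\go S$ is stated as a theorem in \cite{M3} and is quoted in \cite{T1,T2}. It was derived from the irreducibility of associated varieties of simple highest weight modules, which Williamson \cite{W} later disproved. This left the implication without a proof.

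Transposition $T\mapsto T^\dagger$ reverses both the induced Duflo order and the algebraic order. Whether it reverses the geometric order is asked in \cite[\S3]{T1}, following van Leeuwen \cite[\S8]{vL}.

\subsection{}\label{1.4}
Define the \emph{defect} $\delta(T)$ as the largest value of $\frac12\dim\Or-\dim C$, where $\Or$ is a nilpotent orbit and $C$ is an irreducible component of $\ov\V_T\cap\Or$. Then $\ov\V_T$ is a union of orbital varieties exactly when $\delta(T)=0$.

\begin{thmA}
\begin{itemize}
\item[(i)] If a diagram $\nu$ contains $(4,4,2,2)$ or $(3,3,3,3,1,1)$, then $\delta(T)>0$ for some $T$ of shape $\nu$. Thus Conjecture \ref{1.2} is false for every $n\ge12$.
\item[(ii)] The conjecture holds for all orbital varieties of nilpotent order at most $k$, in all ranks, if and only if $k\le2$.
\item[(iii)] There is a constant $c>0$ such that the proportion of $w\in\bS_n$ whose insertion tableau has defect at least $cn$ tends to $1$ as $n\to\infty$.
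\end{itemize}
\end{thmA}

The positive half of (ii) is the theorem of \cite{M4}. In our smallest example $\ov\V_T\subset\mathfrak{sl}_{12}$ meets the orbit $\Or_{(4,3,3,2)}$, of dimension $102$, in a set with a component of dimension $50$.

\subsection{}\label{1.5}
Our second theorem settles the questions of \ref{1.3}.

\begin{thmB}
\begin{itemize}
\item[(i)] For every $n\ge12$ there are tableaux with $T\ao S$ and $S^\dagger\go T^\dagger$, but $T\not\go S$.
\item[(ii)] For every $n\ge19$ there are tableaux with $T\go S$ but $T\not\ao S$.
\end{itemize}
\end{thmB}

So for large $n$ neither order contains the other, and the conjectures of \cite{M3} are false. By (i), no rule that is symmetric under transposition can describe the geometric order. In particular, the recursion of \cite[3.4.5]{M1} cannot be completed to such a description by adding relations in transposed pairs.

\subsection{}\label{1.6}
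All proofs are by hand. They reduce to one small variety, formed by the pairs of commuting $2\times2$ matrices $(N,D)$ with $N^2=0$ and $D$ invertible.

The underlying singularity is that of Kashiwara and Saito \cite{KS}. Our tableau of size $12$ is the recording tableau of one of Williamson's permutations \cite{W}, and the two elements of $\bS_8$ in \ref{4.3} are the Kashiwara--Saito pair in the form given in \cite{W}. Baumann \cite{Ba} related this singularity to the quiver with one loop. Our slices are modelled on those of Mirkovi\'c and Vybornov \cite{MV}; see also the appendix to \cite{BKK}. Padding a permutation to control its tableaux, as we do in \ref{4.3.2}, is an idea used by Lanini and McNamara \cite{LM}. The new point is to follow the singularity into the boundary of the nilpotent orbit. None of the results of these papers is needed in the proofs.

\subsection{}\label{1.7}
We do not obtain a combinatorial description of $\go$. Nor do we determine the least $n$ for which Conjecture \ref{1.2} fails; it lies between $7$ and $12$.

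Section 2 collects the known facts that we use. Section 3 proves Theorem A and Section 4 proves Theorem B. An index of notation follows Section 4.

\section{\bf Background on tableaux and cells}

\subsection{\bf Orbital varieties}

\subsubsection{}\label{2.1.1}
Let $f_1,\dots,f_n$ be the standard basis of $\Co^n$, let $F_i=\langle f_1,\dots,f_i\rangle$, and let $B\subset GL_n$ be the stabilizer of the flag $F$. Groups act on matrices by conjugation. If $x\in\Or_\lambda$, then $\rk x^k$ is the number of boxes of $\lambda$ beyond column $k$. We write $\lambda^*$ for the partition formed by the column lengths.

For $x\in\gn$, the Jordan types of the restrictions $x|F_i$ form a chain of diagrams, hence a standard tableau $\tab(x)$. For a permutation $w=[w_1,\dots,w_n]$, let $T(w)$ and $Q(w)$ be its insertion and recording tableaux. Let $\gn_w\subset\gn$ be spanned by the matrix units at those positions $(i,j)$, $i<j$, for which $i$ precedes $j$ in $w$. Let $\tau(T)$ be the set of $i$ such that $i+1$ lies in a lower row of $T$ than $i$. We use the following facts from \cite{Sp,St1,St2}; see also \cite[\S2]{M1}.
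\begin{itemize}
\item[(a)] The set $\{x:\tab(x)=T\}$ is a dense subset of $\V_T$.
\item[(b)] $\ov\V_{T(w)}=\ov{B\gn_w}$.
\item[(c)] If $i\in\tau(T)$, then $x_{i,i+1}=0$ for all $x\in\ov\V_T$.
\end{itemize}

\subsubsection{}\label{2.1.2}
Cut $[1,n]$ into intervals $I_1,\dots,I_p$. Let $L$ be the corresponding block diagonal group, with Lie algebra $\gl$, and let $\pi$ be the projection of $\gn$ to $\gl$. For $T=T(w)$, let $T_I$ be the standardized insertion tableau of the subword of $w$ formed by the letters in $I$. Then
$$\ov\V_T\cap\gl=\pi(\ov\V_T)=\prod_j\ov\V_{T_{I_j}}.$$
The second equality is \cite[4.1.1]{M1}. The first holds because $\pi(x)$ is a limit of conjugates of $x$ by diagonal matrices.

\subsubsection{}\label{2.1.3}
Let $n=2m$, $E=\Co^2$ and $V_i=F_{2i}$. Let $P$ be the stabilizer of the partial flag $(V_i)$, and put $\gm=\{x: xV_i\subset V_{i-1}\text{ for all }i\}$. A \emph{frame} is a list of linear maps $e_1,\dots,e_m:E\to\Co^n$ with $V_i=e_1E\oplus\dots\oplus e_iE$ for all $i$. The standard basis gives the standard frame, and changing the frame amounts to conjugating by $P$. A formula such as $xe_3=e_2N+e_1$, with $N\in\operatorname{End}E$, is an equality of maps $E\to\Co^n$.

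Call $T$ \emph{paired} if $\tau(T)$ contains $1,3,\dots,n-1$. In that case $\V_T\subset\gm$ by \ref{2.1.1}(c). By dimension, $\V_T$ is a component of $\Or_{\sh T}\cap\gm$ and $\ov\V_T$ is a component of $\ov\Or_{\sh T}\cap\gm$. Hence both are $P$-stable.

\begin{lemma}
Let $T$ be paired and $x\in\gm$. If $x|V_i$ has Jordan type $\sh T_{[1,2i]}$ for every $i$, then $x\in\V_T$.
\end{lemma}

\begin{proof}
Let $c\ge c'$ be the columns of $2i-1$ and $2i$ in $T$. The rank of $x^{c-1}$ is larger on $V_i$ than on $V_{i-1}$. So it is already larger on a generic subspace of dimension $2i-1$ between them. For such a subspace, the first of the two boxes to be added lies in column $c$. Thus some $P$-conjugate $x'$ of $x$ has $\tab(x')=T$.
\end{proof}

\subsection{\bf The Kazhdan--Lusztig basis}

\subsubsection{}\label{2.2.1}
Let $(C_w)$ be the Kazhdan--Lusztig basis of the Hecke algebra $\mathcal H$ of $\bS_n$ over $\mathbb Z[q^{\pm1}]$, normalized by $C_s^2=(q+q^{-1})C_s$. Write $C_wC_y=\sum_zh_{w,y,z}C_z$. By definition, $T(w)\ao T(z)$ if $h_{w,y,z}\ne0$ for some $y$. This does not depend on the representatives $w$ and $z$. If $\ell(ws)>\ell(w)$, then $T(w)\ao T(ws)$.

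The left and right descent sets of $w$ are $\tau(T(w))$ and $\tau(Q(w))$. Put $\sh w=\sh T(w)$ and $a(\lambda)=\sum_i\binom{\lambda_i^*}2$, and write $\trianglelefteq$ for dominance. The following facts are standard; see \cite{Lu}, and \cite{G} for the description of the two-sided order by dominance.
\begin{itemize}
\item[(a)] $h_{w,y,z}$ has nonnegative coefficients and is invariant under $q\mapsto q^{-1}$. All its exponents have the parity of $\ell(w)+\ell(y)+\ell(z)$.
\item[(b)] If $h_{w,y,z}\neq0$, then $\sh z\trianglelefteq\sh y$ and $\deg h_{w,y,z}\le a(\sh z)$. The last inequality is strict if $\sh w\ne\sh z$.
\item[(c)] Let $w_J$ be the longest element of a standard parabolic subgroup. Then $\mathcal HC_{w_J}$ is spanned by the $C_w$ whose right descent set contains $J$. For these, $C_wC_{w_J}=p_JC_w$, where $p_J$ is invariant under $q\mapsto q^{-1}$ and has degree $\ell(w_J)$. The same holds on the left.
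\end{itemize}

\subsubsection{}\label{2.2.2}
Let $\tilde\mu(y,w)=\tilde\mu(w,y)$ be the Kazhdan--Lusztig edge coefficient. We use three facts from \cite{KL}.
\begin{itemize}
\item[(a)] $\tilde\mu(y,w)=1$ if $w$ covers $y$ in the Bruhat order.
\item[(b)] If $\tilde\mu(y,w)\ne0$, and $s$ is a right descent of $y$ but not of $w$, then $h_{w,s,y}\neq0$.
\item[(c)] Applying a Knuth move to $y$ and to $w$, at the same three positions, does not change $\tilde\mu(y,w)$ \cite[Theorem 4.2]{KL}.
\end{itemize}
Knuth moves keep the insertion tableau. Whether a move applies, and what it does to the recording tableau, depends only on the recording tableau. These moves connect any two recording tableaux of the same shape.

\section{\bf Boundary components of small dimension}

\subsection{\bf Two slices}

\subsubsection{}\label{3.1.1}
Put
$$\R=\{(N,D)\in\operatorname{End}E\times GL(E):\ N^2=0,\ ND=DN\}.$$
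If $N\ne0$, then $D$ is a scalar plus a multiple of $N$. So $\R$ has two irreducible components. One is $\R_0=\{N=0\}$. The other, $\R_1$, consists of the pairs in which $D$ has a double eigenvalue. These are the pairs $(\alpha X,\gamma+\beta X)$ with $X^2=0$ and $\gamma\ne0$.

To a pair $(N,D)$ we attach the $4\times4$ matrix
$$K=\begin{pmatrix}N&D-1\\0&-N\end{pmatrix}.$$
On $\R$ we have $K^2=0$, so $\rk K\le2$, with equality if $N\ne0$. Hence
$$\Y:=\{(N,D)\in\R:\rk K=1\}=\{N=0,\ \rk(D-1)=1\}.$$
The variety $\Y$ is irreducible. Its subset $\Y\cap\R_1$ is defined by $\tr D=2$, and is neither empty nor all of $\Y$. The counterexamples come from this observation.

\subsubsection{}\label{3.1.2}
We treat two cases in parallel. In each we define $\Sl\subset\gm$ by formulas in the standard frame. The matrix $D$ is invertible, and the other parameters are arbitrary elements of $\operatorname{End}E$.

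\smallskip\noindent
{\bf Case I.} $m=6$, $\lambda=(4,4,2,2)$, $\mu=(4,3,3,2)$, and
\begin{gather*}
xe_1=0,\qquad xe_2=e_1,\qquad xe_3=e_2N+e_1,\qquad xe_4=e_3,\\
xe_5=e_4M+e_3D-e_2,\qquad xe_6=e_5.
\end{gather*}
{\bf Case II.} $m=7$, $\lambda=(3,3,3,3,1,1)$, $\mu=(3,3,3,2,2,1)$, and
\begin{gather*}
xe_1=0,\qquad xe_2=e_1N,\qquad xe_3=e_2,\qquad xe_4=e_3M_1+e_1,\\
xe_5=e_4M_2+e_3M_3+e_2D+e_1,\qquad xe_6=e_5,\qquad xe_7=e_6M_4+e_4+e_3.
\end{gather*}

\begin{lemma}
In both cases there are an open set $\Omega\subset\gm$ containing $\Sl$ and a morphism $\rho:\Omega\to\Sl$ such that $\rho$ is the identity on $\Sl$ and $\rho(x)\in Px$ for all $x\in\Omega$.
\end{lemma}

\begin{proof}
Given $x\in\gm$, we change the standard frame in several steps. Each step is possible when certain $2\times2$ matrices, depending regularly on $x$, are invertible, and each step does nothing if $x\in\Sl$. These conditions and the invertibility of the final $D$ define $\Omega$. We let $\rho(x)$ be the matrix of $x$ in the final frame.

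{\it Case I.} Replace $e_1,e_3,e_5$ by $xe_2,xe_4,xe_6$. Let $e_2\alpha+e_1\alpha'$ be the part of $xe_5$ along $e_1$ and $e_2$. Replace $e_2$ by $-(e_2\alpha+e_1\alpha')$, and $e_1$ by the image of the new $e_2$ under $x$. Finally, if $\beta$ is the coefficient of $e_1$ in $xe_3$, multiply $e_3$ and $e_4$ on the right by $\beta^{-1}$.

{\it Case II.} Replace $e_2,e_5$ by $xe_3,xe_6$. Subtract a right multiple of $e_3$ from $e_4$, so that $xe_4$ has no term in $e_2$. Subtract right multiples of $e_6$ and $e_3$ from $e_7$, so that
$$xe_7=e_6M_4+e_4\alpha+e_3\beta+e_1\gamma .$$
Replace $e_4$ by $e_4\alpha+e_1\gamma$, and $e_2,e_3$ by $e_2\beta,e_3\beta$. Next rescale $e_1$ so that its coefficient in $xe_4$ is $1$. Finally rescale $e_5$ and $e_6$ by a common matrix, so that the coefficient of $e_1$ in $xe_5$ is $1$.
\end{proof}

\subsubsection{}\label{3.1.3}
The retraction $\rho$ lets us read off components from the slice.

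\begin{cor}
Let $X\subset\gm$ be locally closed and $P$-stable, and let $C$ be an irreducible component of $X$ that meets $\Sl$. Then $C\cap\Omega=\rho^{-1}(C\cap\Sl)$, and $C\cap\Sl$ is an irreducible component of $X\cap\Sl$.
\end{cor}

\begin{proof}
Since $P$ is connected, $C$ is $P$-stable. This gives the first claim. It also shows that $C\cap\Sl=\rho(C\cap\Omega)$, which is irreducible. Every irreducible subset of $X\cap\Sl$ lies in $C'\cap\Sl$ for some component $C'$ of $X$. If $C\cap\Sl\subset C'\cap\Sl$, then $C\cap\Omega\subset C'$, so $C=C'$.
\end{proof}

\subsubsection{}\label{3.1.4}
We now compute the two slices.

\begin{prop}
In both cases the parameters $(N,D)$ identify $\ov\Or_\lambda\cap\Sl$ with $\R$. For $x\in\R$ put $r=\rk N$ and $k=\rk K$. The ranks of the powers of $x$ on $V_i$ are as follows.
$$\begin{array}{cl|ccccccc}
&i&1&2&3&4&5&6&7\\ \hline
{\rm I}&x&0&2&2+r&4+r&6&8&\\
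&x^2&0&0&r&2&2+r&4&\\
&x^3&0&0&0&r&r&k&\\ \hline
{\rm II}&x&0&r&2+r&4&4+r&6+r&8\\
&x^2&0&0&r&2r&2r&2+r&2+k
\end{array}$$
In particular $\Or_\mu\cap\Sl=\Y$.
\end{prop}

\begin{proof}
{\it Case I.} The sequence $\dim\ker x^j$ is concave in $j$. So $x\in\ov\Or_\lambda$ if and only if $x^4=0$ and $\rk x^2\le4$. Put
$$u=xe_3=e_1+e_2N,\qquad v=xe_5=e_4M+e_3D-e_2 .$$
The space $uE+vE$ has dimension $4$. The image of $x^2$ is the sum of this space and the images of
$$xu=e_1N,\qquad xv=e_3M+e_2ND+e_1(D-1).$$
Compare the coefficients of $e_1,\dots,e_4$. One finds that $\rk x^2=4$ if and only if $N^2=0$ and $M=-DN$, and that in this case
$$xu=uN,\qquad xv=u(D-1)-vN. \eqno(*)$$
So $x$ acts on the image of $x^2$ by the matrix $K$. Then $x^4=0$ means $K^2=0$, that is, $ND=DN$.

On $\R$ we have $e_2N=e_3DN-vN$. The table follows from $(*)$ and the equalities
\begin{gather*}
xV_3=e_1E\oplus e_2NE,\qquad xV_4=xV_3\oplus e_3E,\\
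xV_5=e_1E\oplus e_3E\oplus vE,\qquad xV_6=xV_5\oplus e_5E,\\
x^2V_3=uNE,\qquad x^2V_4=uE,\qquad x^2V_5=uE\oplus vNE .
\end{gather*}

{\it Case II.} Here $x\in\ov\Or_\lambda$ if and only if $x^3=0$ and $\rk x\le8$. We have
\begin{align*}
x^3e_4&=e_1NM_1,\\
x^3e_6&=e_3M_1M_2+e_2M_3+e_1(M_2+ND),\\
x^3e_7&=e_4M_2M_4+e_3M_3M_4+e_2(DM_4+M_1)+e_1(M_4+N).
\end{align*}
Hence $x^3=0$ if and only if
$$(M_1,M_2,M_3,M_4)=(DN,-ND,0,-N)\quad\text{and}\quad N^2=NDN=0 .$$
Assume this. The images of $e_2,e_5,xe_4,xe_7$ span a space of dimension $8$ which meets $e_3E$ trivially. Moreover
$$xe_2=xe_4N,\qquad xe_5=xe_7M_2+xe_4+e_2D+e_3(ND-DN).$$
So $\rk x\le8$ if and only if $ND=DN$.

On $\R$ the image of $x^2$ is spanned by the images of
\begin{gather*}
x^2e_3=e_1N,\qquad x^2e_4=e_2DN,\\
x^2e_6=e_1+e_2D-e_4DN,\qquad x^2e_7=e_1+e_2+e_3DN-e_5N .
\end{gather*}
Since $x^2e_7N=e_1N+e_2N$, it is the direct sum of $x^2e_7E$ and the image of the map
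$$(\xi,\eta)\mapsto e_2N\xi+(x^2e_6-x^2e_7)\eta=e_2\bigl(N\xi+(D-1)\eta\bigr)+(e_5-e_4D-e_3D)N\eta .$$
This map has the same kernel as $K$, so $\rk x^2=2+k$. The other entries follow from
\begin{gather*}
xV_3=e_1NE\oplus e_2E,\qquad xV_4=e_2E\oplus xe_4E,\\
xV_5=xV_4\oplus(e_4+e_3)NE,\qquad xV_6=xV_5\oplus e_5E,\\
x^2V_4=x^2V_5=e_1NE\oplus e_2NE,\qquad x^2V_6=e_2NE\oplus x^2e_6E .
\end{gather*}

In both cases $\Or_\mu\subset\ov\Or_\lambda$, and the table shows that $x\in\R$ has type $\mu$ exactly when $k=1$.
\end{proof}

\subsection{\bf The counterexamples}

\subsubsection{}\label{3.2.1}
Consider the following paired tableaux, of shapes $\lambda$ and $\mu$.
$$\text{Case I:}\qquad
T=\tb{1&3&5&7\\2&4&9&11\\6&8\\10&12}\qquad
S=\tb{1&3&7&11\\2&4&8\\5&9&12\\6&10}$$
$$\text{Case II:}\qquad
T=\tb{1&3&5\\2&6&7\\4&9&11\\8&12&13\\10\\14}\qquad
S=\tb{1&5&11\\2&6&12\\3&7&13\\4&8\\9&14\\10}$$
For $(r,k)=(1,2)$ the table in \ref{3.1.4} gives the shapes of the $T_{[1,2i]}$. For $(r,k)=(0,1)$ it gives those of the $S_{[1,2i]}$. By Lemma \ref{2.1.3},
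$$\R\setminus\R_0\subset\V_T,\qquad \Y\subset\V_S .$$

\subsubsection{}\label{3.2.2}
We can now exhibit the small component.

\begin{theorem}
In both cases $\V_S\not\subset\ov\V_T$, and $\ov\V_T\cap\Or_\mu$ has an irreducible component of dimension $\frac12\dim\Or_\mu-1$.
\end{theorem}

\begin{proof}
Apply Corollary \ref{3.1.3} to $X=\ov\Or_\lambda\cap\gm$. The set $\ov\V_T\cap\Sl$ is a component of $\R$ and contains $\R\setminus\R_0$. So it equals $\R_1$, and
$$\ov\V_T\cap\Omega=\rho^{-1}(\R_1).$$
Since $\V_S$ is $P$-stable and contains $\Y=\Or_\mu\cap\Sl$, we also have
$$\Or_\mu\cap\Omega=\rho^{-1}(\Y)=\V_S\cap\Omega .$$
Therefore $\ov\V_T\cap\Or_\mu\cap\Omega=\rho^{-1}(\Y\cap\R_1)$. This is the zero set of the regular function $(\tr D-2)\circ\rho$ on the irreducible variety $\V_S\cap\Omega$. By \ref{3.1.1} the function vanishes somewhere but not everywhere. So its zero set is nonempty and has pure dimension $\dim\V_S-1$.
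\end{proof}

\noindent{\bf Remark.} An explicit bad point is given by $N=0$ and $D=1+X$, where $X\neq0$ and $X^2=0$. It is the limit of the points $(tX,1+X)$ of $\V_T$ as $t\to0$. The only orbital variety through it that lies in $\gm$ is $\V_S$, and $\V_S$ is not contained in $\ov\V_T$.

\subsection{\bf Projections and the defect}

\subsubsection{}\label{3.3.1}
The defect is superadditive over intervals.

\begin{prop}
For every tableau $T$ and every partition of $[1,n]$ into intervals $I_j$, one has $\delta(T)\ge\sum_j\delta(T_{I_j})$.
\end{prop}

\begin{proof}
For each $j$, choose a general point $x_j$ of a component that realizes $\delta(T_{I_j})$. By \ref{2.1.2}, $x=\bigoplus x_j$ lies in $\ov\V_T$. Put $\Or=GL_n\,x$ and $\Or'=Lx$. Then
$$\dim_x\bigl(\pi(\ov\V_T)\cap\Or'\bigr)=\tfrac12\dim\Or'-\sum_j\delta(T_{I_j}).$$

We claim that $\Or'$ is open in $\ov\Or\cap\gl$, which is a finite union of $L$-orbits. Suppose that $x\in\ov{Lx'}$ with $x'\in\ov\Or\cap\gl$. Then $\rk x_j^k\le\rk (x'_j)^k$ for all $j$ and $k$, while the sums over $j$ satisfy the opposite inequality. Hence $Lx'=\Or'$, proving the claim.

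Since $\pi(\Or\cap\gn)\subset\ov\Or$, it follows that $\pi$ maps a neighbourhood of $x$ in $\ov\V_T\cap\Or$ into $\pi(\ov\V_T)\cap\Or'$. Let $\gu=\ker\pi$. The fibres of this map lie in the sets $\Or\cap(x'+\gu)$ with $x'\in\Or'$. These sets are conjugate under $L$, so they have a common dimension $d$. Their union over $x'\in\Or'\cap\gn$ is contained in $\Or\cap\gn$. Hence $d+\frac12\dim\Or'\le\frac12\dim\Or$, and so
$$\dim_x(\ov\V_T\cap\Or)\le\tfrac12\dim\Or-\sum_j\delta(T_{I_j}).\qedhere$$
\end{proof}

\subsubsection{}\label{3.3.2}
\begin{proof}[Proof of Theorem A]
For (i), extend one of the two tableaux $T$ of \ref{3.2.1} to a standard tableau of shape $\nu$, and apply \ref{3.2.2} and \ref{3.3.1}.

For (ii), Case II has nilpotent order $3$, and the case $k\le2$ is \cite{M4}.

For (iii), take $w$ uniformly at random in $\bS_n$. Its subwords on $\lfloor n/12\rfloor$ disjoint intervals of length $12$ are independent and uniform. Each has the tableau $T$ of Case I with probability at least $1/12!$. By \ref{3.3.1} and the law of large numbers we may take $c=1/13!$.
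\end{proof}

\section{\bf The geometric and the algebraic order}

\subsection{\bf An algebraic relation which is not geometric}\label{4.1}
In \ref{4.1} and \ref{4.2}, $T$ and $S$ are the tableaux of Case I. We know from \ref{3.2.2} that $T\not\go S$.

\begin{prop} $T\ao S$. \end{prop}

\begin{proof}
Consider
\begin{align*}
w&=[6,10,8,2,1,4,9,12,11,5,3,7],\\
y&=[6,10,5,2,1,4,9,12,11,8,3,7].
\end{align*}
Row insertion gives $T(w)=T$ and $T(y)=S$. In both words the first eleven insertions add boxes in the rows
$$1,1,2,3,4,2,1,1,2,3,4,$$
and produce the shape $(4,3,2,2)$. The last insertion adds a box in row $2$ for $w$, and in row $3$ for $y$.

The two words differ by the exchange of $5$ and $8$, and neither $6$ nor $7$ stands between these letters. So $w$ covers $y$, and $\tilde\mu(y,w)=1$.

The diagram $(4,3,2,2)$ has a corner in row $2$. By \ref{2.2.2}, one sequence of Knuth moves in the first eleven positions brings the entry $11$ of both recording tableaux to that corner. The entries $12$ do not move. The resulting words $w',y'$ have insertion tableaux $T,S$ and satisfy $\tilde\mu(y',w')=1$. Now $11$ is a right descent of $y'$ but not of $w'$, so \ref{2.2.2}(b) applies.
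\end{proof}

The device of moving a corner in order to create a descent also appears in \cite[\S3]{T2}.

\subsection{\bf Transposition}\label{4.2}
The transposed tableaux can be seen in the same slice, once the basis is reordered.

\begin{prop} $S^\dagger\go T^\dagger$. \end{prop}

\begin{proof}
Let $\epsilon_1,\epsilon_2$ be the standard basis of $E$. In this proof $f_1,\dots,f_{12}$ denote the vectors
$$e_1\epsilon_1,\ e_2\epsilon_1,\ e_1\epsilon_2,\ e_2\epsilon_2,\quad e_3\epsilon_1,\ e_4\epsilon_1,\ e_3\epsilon_2,\ e_4\epsilon_2,\quad e_5\epsilon_1,\ e_6\epsilon_1,\ e_5\epsilon_2,\ e_6\epsilon_2 ,$$
and $F$, $B$, $\gn$, $\tab$ and orbital varieties refer to this ordered basis. The spaces $V_i$ keep their meaning, so $F_4=V_2$ and $F_8=V_4$.

Let $\M$ be the affine space of all $x$ with
$$xe_1=0,\quad xe_2=e_1,\quad xe_3E\subset V_2,\quad xe_4=e_3,\quad xe_5E\subset V_4,\quad xe_6=e_5 .$$
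Then $\Sl\subset\M\subset\gn$. Let $\M_0\subset\M$ be defined by $x^3=0$ on $V_4$ and on $V_6/V_2$. Equivalently, $xe_3$ has no term in $e_2$ and $xe_5$ has no term in $e_4$. So $\M_0$ is an affine space, and $\M_0\cap\Sl=\R_0$. Let $\Gamma$ be the connected group of frame changes
$$(e_1,e_2,e_3,e_4)\mapsto(e_1\alpha,\ e_2\alpha+e_1\alpha',\ e_3\beta,\ e_4\beta).$$
It preserves $V_2$, $V_4$, $\M$ and $\M_0$. For $x\in\M$ the procedure of \ref{3.1.2} uses only $\Gamma$. Hence $\Gamma\R_0$ is dense in $\M_0$.

\smallskip
{\it Step 1: $\V_{T^\dagger}\subset\ov{B\M_0}$.}
Let $\bar w$ be the reversal of the word $w$ of \ref{4.1}, so that $T(\bar w)=T^\dagger$. Take a generic $x\in\gn_{\bar w}$. The longest increasing subsequences of $\bar w$ with letters in $[1,4]$, in $[5,8]$ and in $[9,12]$ have length $2$. Those with letters in $[1,8]$ and in $[5,12]$ have length $3$. So $x^2=0$ on $F_4$, $F_8/F_4$ and $F_{12}/F_8$, and $x^3=0$ on $F_8$ and $F_{12}/F_4$.

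Also $x_{2i-1,2i}\ne0$ for all $i$. Replacing each $f_{2i-1}$ by $xf_{2i}$ is a change of basis in $B$, and it brings $x$ into $\M_0$. Now apply \ref{2.1.1}(b).

\smallskip
{\it Step 2: $\M_0\subset\ov\V_{S^\dagger}$.}
Let $\R_2\subset\Sl$ consist of the points with $M=-ND$ for which some line $l\subset E$ satisfies $NE\subset l\subset\ker N$ and $Dl=l$. This set is irreducible and contains $\R_0$. On it $N^2=NDN=0$. With $u,v$ as in \ref{3.1.4},
$$xu=uN,\qquad xv=u(D-1)-vN+e_3(DN-ND),\qquad x^2u=x^2v=0 .$$
So $x^4=0$. At a generic point of $\R_2$ we have $DN\ne ND$, $N\epsilon_1\ne0$ and $ND\epsilon_1\ne0$. There $\rk x^2=5$, because $DN-ND$ has rank $1$ and $e_3E$ meets $uE+vE$ trivially. The vectors
$$x^3f_6=e_1N\epsilon_1,\qquad x^3f_{10}=\bigl(-e_3ND+e_2ND+e_1(D-1)\bigr)\epsilon_1$$
are independent. They span the image of $x^3$, since $xv$ maps $l$ into $e_1l$. So $x$ has type $(4,4,3,1)$. Its types on $V_2$ and $V_4$ are $(2,2)$ and $(4,2,2)$, as in \ref{3.1.4}.

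These three types are $\Gamma$-invariant, and the independence of $x^3f_6$ and $x^3f_{10}$ is an open condition. Hence a generic $x\in\Gamma\R_2$ has, on $F_2,F_4,\dots,F_{12}$, the types
$$(2),\quad(2,2),\quad(4,2),\quad(4,2,2),\quad(4,4,2),\quad(4,4,3,1).$$
Since $x_{11,12}\ne0$, we have $11\notin\tau(\tab(x))$. These data force $\tab(x)=S^\dagger$. Therefore $\M_0\subset\ov{\Gamma\R_2}\subset\ov\V_{S^\dagger}$.

\smallskip
As $\ov\V_{S^\dagger}$ is closed and $B$-stable, the two steps prove the proposition.
\end{proof}

\subsection{\bf A geometric relation which is not algebraic}\label{4.3}

\subsubsection{}\label{4.3.1}
Let $n=8$. For $g\in\bS_8$, let $\Lambda_g$ be the closure of $B\cdot(\gn_g\times\{gF\})$ in the variety of pairs $(x,U)$, where $x\in\gn$ and $U$ is a complete flag. Put
$$\sigma=[6,2,8,4,5,1,7,3],\qquad\kappa=[2,1,6,5,4,3,8,7].$$

\begin{lemma}
For a generic $(x,U)\in\Lambda_\kappa$ there is a flag $U'$ with $U'_i=U_i$ for all $i\ne4$ and $(x,U')\in\Lambda_\sigma$.
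\end{lemma}

\begin{proof}
Use the notation of \ref{2.1.3} with $m=4$. The element $\sigma$ has $1,3,5,7$ as both left and right descents. So $\Lambda_\sigma$ is the closure of the set of all $(x,U)$ such that $x\in\gm$, $xU_{2i}\subset U_{2i-2}$ for all $i$, and
$$\bigl(\dim U_{2i}\cap V_j\bigr)_{1\le i,j\le3}=\begin{pmatrix}1&1&2\\1&2&3\\2&3&5\end{pmatrix}.$$
Indeed, this set is a vector bundle over a variety in which $B\sigma F$ is dense, and its fibre at $\sigma F$ is $\gn_\sigma$. In particular $\Lambda_\sigma$ is $P$-stable, and membership in it depends only on $x,U_2,U_4,U_6$.

Take $(N,D)\in\R_1$ with $D-1$ invertible. Let $x$ be the restriction to $V_4$ of the corresponding matrix of Case I. The maps
$$u=e_1+e_2N,\qquad v=-e_4DN+e_3D-e_2$$
take values in $V_4$, and $xv=e_1(D-1)+e_2DN-e_3DN$. Put
$$U_2=xvE,\qquad U_4=uE+vE,\qquad U_6=U_4+e_3E .$$
These spaces have dimensions $2,4,6$. The relations $(*)$ of \ref{3.1.4}, together with $uN=xv(D-1)^{-1}N$ and $e_2N=e_3DN-vN$, give $xU_{2i}\subset U_{2i-2}$ for $1\le i\le4$. If $N\ne0$, the displayed formulas give exactly the intersection numbers above. Now let $N$ tend to $0$. We conclude that $\Lambda_\sigma$ contains every pair which, in some frame, has the form
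\begin{gather*}
xe_1=0,\qquad xe_2=xe_3=e_1,\qquad xe_4=e_3,\\
U_2=V_1,\qquad U_4=V_1+(e_3D-e_2)E,\qquad U_6=V_3,
\end{gather*}
provided that $D$ has a double eigenvalue. The eigenvalues $0$ and $1$ are included by closedness.

The variety $\Lambda_\kappa$ consists of the pairs with $U_2=V_1$, $U_6=V_3$, $xV_1=0$, $xV_3\subset V_1$ and $xV_4\subset V_3$. A generic such pair has the displayed form for some matrix $D$. To see this, choose $e_4$, put $e_3=xe_4$ and $e_1=xe_3$, and choose $e_2$ with values in $V_2$ so that $xe_2=e_1$.

The subspaces between $U_3$ and $U_5$ include those given by $D+t\theta$, $t\in\Co$. Here $\theta$ has rank $1$, with kernel determined by $U_3$ and image determined by $U_5$. Generically $\tr\theta\ne0$. The discriminant of $D+t\theta$ is then a quadratic polynomial in $t$, with leading coefficient $(\tr\theta)^2$. A root of it gives the required $U_4'$.
\end{proof}

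\subsubsection{}\label{4.3.2}
For $g\in\bS_8$ put $g_i'=g_i+11$, and define $\hat g\in\bS_{19}$ by
$$\hat g=[g_1',g_2',g_3',10,11,8,9,g_4',g_5',5,6,7,g_6',g_7',1,2,3,4,g_8'].$$
Put $T_1=T(\hat\sigma)$ and $S_1=T(\hat\kappa)$. Explicitly,
$$T_1=\tb{1&2&3&4&14\\5&6&7&12&18\\8&9&15&16\\10&11\\13&19\\17}\qquad
S_1=\tb{1&2&3&4&18\\5&6&7&14&19\\8&9&15\\10&11&16\\12&17\\13}$$

\begin{prop} $T_1\go S_1$. \end{prop}

\begin{proof}
Write $\Co^{19}=\Co^{11}\oplus\Co^8$, and regard $8\times8$ matrices as lower right blocks. For a flag $U$ in $\Co^8$, let $\ga(U)$ be the space of matrices $\left(\begin{smallmatrix}A&Z\\0&0\end{smallmatrix}\right)$ with the following properties:
\begin{itemize}
\item $A\in\gn_{[10,11,8,9,5,6,7,1,2,3,4]}$;
\item rows $8$--$11$ of $Z$ vanish on $U_3$, rows $5$--$7$ vanish on $U_5$, and rows $1$--$4$ vanish on $U_7$.
\end{itemize}
These spaces form a $GL_8$-equivariant vector bundle over the flag variety, and $\gn_{\hat g}=\gn_g+\ga(gF)$. By \ref{2.1.1}(b) and continuity,
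$$x+\ga(U)\subset\ov\V_{T_1}\qquad\text{for all }(x,U)\in\Lambda_\sigma .$$
The space $\ga(U)$ does not depend on $U_4$. So by Lemma \ref{4.3.1} the same inclusion holds for generic $(x,U)\in\Lambda_\kappa$, and then for all of them by continuity. Hence $\gn_{\hat\kappa}\subset\ov\V_{T_1}$, and \ref{2.1.1}(b) finishes the proof.
\end{proof}

\subsubsection{}\label{4.3.3}
The algebraic order obeys a parity rule, which this pair will violate. From now on let $\lambda=\sh T_1$ and $\mu=\sh S_1$. Thus
$$\lambda^*=(6,5,3,3,2),\qquad\mu^*=(6,5,4,2,2),\qquad a(\lambda)=32,\qquad a(\mu)=33 .$$
Let $w_c(T)$ be the word obtained by reading the columns of $T$ upwards, from left to right. Its insertion tableau is $T$.

\begin{lemma}
The lengths $\ell(w_c(T))$, for the tableaux $T$ of shape $\lambda$ with $T\ao S_1$, all have the same parity.
\end{lemma}

\begin{proof}
Let $J$ and $J'$ be the sets of simple reflections of the Young subgroups with blocks $\lambda^*$ and $\mu^*$. Put $w=w_c(T)$ and $z=w_c(S_1)$. The right descent set of $w$ contains $J$, and that of $z$ contains $J'$.

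By assumption $h_{w,y,z}\ne0$ for some $y$. By \ref{2.2.1}(a),(c), the element $C_z$ then occurs in $C_w(C_{w_J}C_yC_{w_{J'}})$. So we may choose $y$ with $\tau(T(y))\supset J$ and $\tau(Q(y))\supset J'$.

The second inclusion forces $\sh y\trianglelefteq\mu$, and \ref{2.2.1}(b) gives $\mu\trianglelefteq\sh y$. So $\sh y=\mu$. The tableaux of shape $\mu$ whose $\tau$-set contains $J$, respectively $J'$, are counted by the semistandard tableaux of shape $\mu^*$ and content $\lambda^*$, respectively $\mu^*$. There is exactly one of each kind. Thus $y$ is uniquely determined and does not depend on $T$.

Since $C_w\in\mathcal HC_{w_J}$ and $C_{w_J}C_y=p_JC_y$, the polynomial $h_{w,y,z}$ is divisible by $p_J$. The quotient is nonzero and invariant under $q\mapsto q^{-1}$, so $\deg h_{w,y,z}\ge\ell(w_J)=32$. By \ref{2.2.1}(b) this degree is less than $33$. So it equals $32$, and $\ell(w)+\ell(y)+\ell(z)$ is even by \ref{2.2.1}(a).
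\end{proof}

\subsubsection{}\label{4.3.4}
\begin{cor} $T_1\not\ao S_1$. \end{cor}

\begin{proof}
Let $\kappa'=\kappa s_4=[2,1,6,4,5,3,8,7]$ and $T_2=T(\hat\kappa')$. Then $\hat\kappa=\hat\kappa's_8$ and the length increases, so $T_2\ao S_1$.

Both $\hat\sigma$ and $\hat\kappa'$ are row reading words of standard tableaux of shape $\lambda$. So $w_c(T_1)$ and $w_c(T_2)$ arise from them by the same permutation of positions. Since $\ell(\sigma)=16$ and $\ell(\kappa')=7$, the words $\hat\sigma$ and $\hat\kappa'$ have opposite signs, and hence so do $w_c(T_1)$ and $w_c(T_2)$. Now apply Lemma \ref{4.3.3}.
\end{proof}

\subsection{\bf Larger ranks}\label{4.4}
\begin{proof}[Proof of Theorem B]
Part (i) for $n=12$ is given by \ref{3.2.2}, \ref{4.1} and \ref{4.2}. Part (ii) for $n=19$ is given by \ref{4.3.2} and \ref{4.3.4}.

For a tableau $T$ of size $n$, let $T^+$ be obtained by appending $n+1$ to the first row. By \ref{2.1.1}(b),
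$$\ov\V_{T^+}=\ov\V_T\times\Co^n,\qquad \ov\V_{(T^+)^\dagger}=\ov\V_{T^\dagger}\times\{0\},$$
where the second factor is the last column. So the geometric relations between two tableaux, and between their transposes, are unchanged by this operation.

Likewise $T\ao S$ if and only if $T^+\ao S^+$. One direction follows from the inclusion of Hecke algebras. The other is the theorem of Barbasch and Vogan \cite{BV} that the algebraic order is preserved by restriction to an interval of letters; see \cite[\S3.1]{T1}. Induction on $n$ completes the proof.
\end{proof}

\bigskip
\centerline{INDEX OF NOTATION}
\medskip
\begin{center}
\begin{tabular}{llll}
\ref{1.1}& $\gn,\ \Or_\lambda,\ \V_T$ &\ref{2.2.2}& $\tilde\mu$\\
\ref{1.2}, \ref{1.3}& $\go,\ \ao,\ T^\dagger$ &\ref{3.1.1}& $\R,\ \R_0,\ \R_1,\ K,\ \Y$\\
\ref{1.4}& $\delta(T)$ &\ref{3.1.2}& $\Sl,\ \Omega,\ \rho$\\
\ref{2.1.1}& $F_i,\ \tab(x),\ T(w),\ Q(w),\ \gn_w,\ \tau(T)$ &\ref{3.1.4}& $u,\ v$\\
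\ref{2.1.2}& $L,\ \pi,\ T_I$ &\ref{4.3.1}& $\Lambda_g,\ \sigma,\ \kappa$\\
\ref{2.1.3}& $E,\ V_i,\ P,\ \gm,\ e_i$ &\ref{4.3.2}& $\hat g,\ T_1,\ S_1$\\
\ref{2.2.1}& $C_w,\ h_{w,y,z},\ a(\lambda),\ p_J$ &\ref{4.3.3}& $w_c(T)$
\end{tabular}
\end{center}

\end{document}
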